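\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amssymb,amscd,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Cofib}{\mathrm{Cofib}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ten}{\mathbin{\underline{\otimes}^{\mathbb L}}}
\newcommand{\cpl}{\mathbin{\widehat{\underline{\otimes}}}\widehat{\Z}}
\newcommand{\DF}{\mathbf D^b(\mathrm{FLCA})}

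\title[A short proof of Pontryagin duality]
{A short proof of Pontryagin duality for varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the duality theorem of Geisser and Morin for varieties over $p$-adic fields from Poincar\'e duality and Tate's local duality. The theorem amounts to the statement that one square of discrete complexes is cartesian. This is checked modulo primes on the generic fiber, and rationally on the special fiber.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $K$, with valuation ring $\OO_K$ and residue field $k$, and a connected regular scheme $\X$ of dimension $d$ which is proper and flat over $\OO_K$. We write $j:\X_K\to\X$ and $i:\X_s\to\X$ for the inclusions of the two fibers. For $n=0,d$, Geisser and Morin \cite{GM} attach to $\X$ complexes of locally compact abelian groups $R\Gamma_{ar}(\X_K,\Z(n))$ and
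$$R\Gamma_{ar}(\X_K,\R/\Z(n)):=R\Gamma_{ar}(\X_K,\Z(n))\ten\R/\Z .$$
Their main result \cite[Theorem 1.2]{GM}, on which the class field theory of \cite{GM2} is based, is a duality in the bounded derived category $\DF$ of locally compact abelian groups of finite ranks. For $d>2$ it involves a condition on the special fiber, in which $\Z^c=\Z^c(0)$ is Bloch's complex of zero-cycles and $R\Gamma_W$ is Weil-\'etale cohomology.

\begin{Hypothesis}\label{hyp}
The scheme $\X_s^{\red}$ has simple normal crossings, and $R\Gamma_W(\X_s,\Z^c)$ is perfect over $\Z$.
\end{Hypothesis}

\begin{thm}[Geisser--Morin]\label{main}
If $d\leq2$ or if Hypothesis \ref{hyp} holds, then one has a trace map $H^{2d}_{ar}(\X_K,\R/\Z(d))\to\R/\Z$ and, for $n=0$ and $n=d$, an equivalence in $\DF$
$$R\Gamma_{ar}(\X_K,\R/\Z(n))\stackrel{\sim}{\longrightarrow}
R\uHom(R\Gamma_{ar}(\X_K,\Z(d-n)),\R/\Z[-2d]).$$
\end{thm}

The proof in \cite{GM} establishes two integral dualities on the model, shows that they are compatible, and ends with a biduality statement. It rests on Geisser's duality theorems for cycle complexes over finite fields and in mixed characteristic \cite[Theorems 5.1 and 7.5]{G10}, including their $p$-primary parts. It also uses the finite generation of $R\Gamma_W(\X_s,\Z)$, which comes from \cite{Li}, and a further duality theorem when $d\leq2$.

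The purpose of this paper is to give a proof which uses none of these results, and in which neither integral duality on the model has to be proved. The $\Z$-dual of $R\Gamma_{ar}(\X_K,\Z(d))$ is an explicit \emph{discrete} complex, so the duality map can be tested modulo primes and rationally. Modulo a prime the model disappears, and what remains is the classical duality for the variety $\X_K$, which has characteristic zero. Rationally only the special fiber remains, and there Poincar\'e duality for a single prime $\ell\neq p$ is enough. We never have to compare trace maps, since it suffices to know that ours is surjective.

Besides classical \'etale cohomology we use Deligne's theorem on weights and three properties of the cycle complex, stated in Section \ref{notation}. The deepest of these is purity, which is already needed to define the trace. All of them also underlie the proof in \cite{GM}. We do not revisit the separate question whether the individual cohomology groups are locally compact \cite[Section 4.6]{GM}.

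The complexes and the trace are those of \cite{GM}, and the reduction of a map of perfect complexes to finite coefficients is used in \cite[Section 3.3]{GM}. The Yoneda form of the pairing and the d\'evissage along strata are standard in Artin--Verdier duality, see \cite{G10}. Karpuk \cite{Ka} separates a rational part from a $\Q/\Z$-valued part to prove duality for the Weil group of $K$. Artusa \cite{Ar1,Ar2} proves topological dualities for this group with more general coefficients.

\section{Locally compact abelian groups}\label{sectLCA}

This section contains the only topological statement that we need.

\subsection{Discrete complexes}
For $X$ in the derived $\infty$-category $\mathbf D(\mathrm{Ab})$ we put
$$X/m=\Cofib(X\stackrel{m}{\to}X),\qquad X^*=R\Hom(X,\Z),\qquad X_{\tor}=\Fib(X\to X\otimes\Q).$$
Thus $X_{\tor}/m\simeq X/m$ and $X_{\tor}\otimes\Q\simeq0$. If $X/\ell\simeq0$ for all primes $\ell$, then $X\simeq X\otimes\Q$. Applied to a cofiber, this gives the following criterion.
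\begin{equation}\label{criterion}
\text{\emph{If $f\otimes\Q$ and all $f/\ell$ are equivalences, then so is $f$.}}
\end{equation}

\subsection{The dual of a profinite completion}
We refer to \cite{HS} for the category $\DF$. A locally compact abelian group $G$ has finite ranks if $\uHom(G,\R)$ and $\uHom(\R,G)$ have finite dimension and each prime acts strictly on $G$, with finite kernel and cokernel. Here $\uHom$ denotes continuous homomorphisms with the compact-open topology. We write $G^D$ for the Pontryagin dual.

Consider the two resolutions
$$I=[\Q\to\Q/\Z],\qquad J=[\R\to\R/\Z]$$
of $\Z$, where $I$ is discrete. The functor $R\uHom(X,\Z)$ of \cite{HS} is computed by applying $\uHom^\bullet(-,J)$ to a resolution of $X$. By Pontryagin duality and the injectivity of $\R$ \cite[Theorem 3.2]{Mo}, the functor $\uHom^\bullet(-,J)$ preserves strict quasi-isomorphisms, so there is no need to resolve $X$. Together with the definition $X\ten Y=R\uHom(X,Y^D)^D$, this gives
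\begin{equation}\label{vee}
X^\vee:=R\uHom(X,\Z)=\uHom^\bullet(X,J),\qquad X\ten\R/\Z=(X^\vee)^D.
\end{equation}
Likewise $R\uHom(X,\R/\Z)=X^D$.

The completion of $C\in\mathbf D^b(\mathrm{Ab})$ is defined as $C\cpl=(\mathrm{colim}_m\,R\Hom(C,\Z/m))^D$. If the terms of $C$ are free, this is the termwise profinite completion, and $C\to C\cpl$ is the obvious map.

\begin{prop}\label{top}
Let $P\to C$ be a morphism in $\mathbf D^b(\mathrm{Ab})$. Suppose that $P$ is perfect and that $C/\ell$ has finite cohomology groups for all primes $\ell$. Then
$$N=\Cofib(P\to C\cpl)\quad\text{and the discrete complex}\quad N'=\Fib((C^*)_{\tor}\to P^*)$$
belong to $\DF$, and evaluation gives equivalences $N'\simeq N^\vee$ and $N\simeq(N')^\vee$.
\end{prop}

\begin{proof}
Represent $P\to C$ by a map of bounded complexes of free groups, with $P$ finitely generated. The complex $C^*=\Hom^\bullet(C,I)$ has divisible terms, so its torsion subcomplex represents $(C^*)_{\tor}$. This subcomplex is $E[-1]$, where $E=\mathrm{colim}_m\Hom(C,\Z/m)$. Since $E[-1]/\ell\simeq C^*/\ell$ has finite cohomology, the torsion groups $H^n(E)$ have finite ranks. As the terms of $E$ are injective, there is a quasi-isomorphism $B\to E$ from $B=\bigoplus_nH^n(E)[-n]$. Hence we may take
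$$N=\mathrm{Cone}(P\to E^D\to B^D),\qquad N'=\Hom^\bullet_{\mathrm{cont}}(N,I),$$
the latter being the mapping fiber of $B[-1]\to\Hom^\bullet(P,I)$. Both complexes have terms of finite ranks.

Evaluation followed by $I\to J$ defines continuous chain maps $N'\to N^\vee$ and $N\to(N')^\vee$. To see that they are strict quasi-isomorphisms, we filter $N$ by its terms, and so reduce to the cases where $N$ is a profinite group or $N=\Z$. If $N$ is profinite, then $N'=N^\vee=N^D[-1]$, and the second map is the isomorphism $N\to N^{DD}$ up to sign. If $N=\Z$, the first map is $I\to J$. The second map, followed by the strict quasi-isomorphism $I^\vee\to\Z^\vee=J$, is $\Z\to J$.
\end{proof}

\section{The complexes $R\Gamma_{ar}(\X_K,\Z(n))$}

In this section we recall the objects which occur in Theorem \ref{main} and prove a finiteness lemma.

\subsection{Notation}\label{notation}
For a scheme $S$ over $\OO_K$, let $\bar S$ be its base change to the valuation ring of the maximal unramified extension $K^{un}$. Let $W\simeq\Z$ be the group generated by the Frobenius $\varphi$. By a sheaf on $S$ we mean a $W$-equivariant \'etale sheaf on $\bar S$, for instance the pull-back of an \'etale sheaf on $S$. We put $R\Gamma_W(S,F)=R\Gamma(W,R\Gamma_{et}(\bar S,F))$. For a torsion \'etale sheaf on $S$ this is \'etale cohomology, because $\Z$ and $\widehat\Z$ have the same cohomology with coefficients in a discrete torsion $\widehat\Z$-module.

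On $\X$ we have $\Z(d)=\Z^c[-2d]$ by definition. We use the following facts about cycle complexes.
\begin{enumerate}
\item[(Z1)] If $e$ is the map $i$, or a closed immersion of separated schemes of finite type over $k$ or $\bar k$, then push-forward of cycles induces $\Z^c\simeq Re^!\Z^c$ \cite[Corollaries 3.3 and 7.2]{G10}.
\item[(Z2)] There is a $W$-equivariant degree map $R\Gamma_{et}(\bar\X_s,\Z^c)\to\Z$, which sends the class of each closed point of $\bar\X_s$ to $1$ \cite[Corollary 3.2]{G10}.
\item[(Z3)] On a smooth $k$-scheme of pure dimension $r$ one has $\Z^c/m\simeq\mu_m^{\otimes r}[2r]$ if $p\nmid m$. On $\X_K$ one has $\Z(d)/m\simeq\mu_m^{\otimes d}$ for all $m$. See \cite{GL} and \cite[Proposition 2.2]{G10}.
\end{enumerate}
We abbreviate
\begin{align*}
T&=R\Gamma_W(\X_s,Ri^!\Z), & A&=R\Gamma_W(\X_s,\Z),\\
P&=R\Gamma_W(\X_s,Ri^!\Z(d)), & C&=R\Gamma_W(\X,\Z(d)).
\end{align*}
There are natural maps $T\to R\Gamma_W(\X,\Z)\to A$ and $P\to C$. All four complexes are bounded above, since the \'etale cohomological dimensions are finite. By (Z1) we have $P\simeq R\Gamma_W(\X_s,\Z^c)[-2d]$, so that (Z2) and the projection $R\Gamma(W,\Z)\to\Z[-1]$ give a map
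$$\tr:P\longrightarrow\Z[-2d-1].$$

\subsection{Finite generation}

\begin{lem}\label{finite}
Assume that $d\leq2$ or that Hypothesis \ref{hyp} holds.

a) We have $T\otimes\Q\simeq0$.

b) The complex $P$ is perfect.

c) For $\ell\neq p$, the $\Z_{(\ell)}$-modules $H^n(A)\otimes\Z_{(\ell)}$ are finitely generated.
\end{lem}

\begin{proof}
a) On a normal noetherian scheme, $\Q$ is the derived direct image of its restriction to the generic points, so its \'etale cohomology is $\Q^{\pi_0}$ in degree $0$. Apply this to $\bar\X$ and to its dense open subscheme $\bar\X_K$.

b) We may assume $d\leq2$. By (Z1), removing finitely many closed points changes $R\Gamma_W(-,\Z^c)$ by a perfect complex. So it suffices to treat a smooth projective curve $Z$, for which $\Z^c\simeq\mathbb G_m[1]$. The cohomology of $\mathbb G_m$ on $\bar Z$ is built from $\OO(\bar Z)^\times$, $\mathrm{Pic}^0(\bar Z)$ and $\Z^{\pi_0(\bar Z)}$. On the first two groups $\varphi-1$ is surjective with finite kernel, by Lang's theorem.

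c) If $Y=\X_s^{\red}$ has simple normal crossings, with components $Y_a$, consider the sequence
$$0\to\Z\to\bigoplus_a\Z_{Y_a}\to\bigoplus_{a<b}\Z_{Y_a\cap Y_b}\to\cdots.$$
If $\dim Y\leq1$, with singular locus $\Sigma$ and normalization map $\nu$, consider
\begin{equation}\label{curve}
0\to\Z\to\nu_*\Z\oplus\Z_\Sigma\to\nu_*\Z_{\nu^{-1}(\Sigma)}\to0.
\end{equation}
Both are exact on stalks. Hence we may replace $\X_s$ by a smooth proper $k$-scheme $Z$. Then $H^0_{et}(\bar Z,\Z)$ is finitely generated, and by the fact recalled in a) we have $H^1_{et}(\bar Z,\Z)=0$ and
$$H^{n+1}_{et}(\bar Z,\Z)\otimes\Z_{(\ell)}\simeq H^n_{et}(\bar Z,\Q_\ell/\Z_\ell)\qquad(n\geq1).$$
On this group $\varphi-1$ has finite kernel and cokernel, because $H^n_{et}(\bar Z,\Q_\ell)$ is pure of weight $n\neq0$ \cite[Corollaire 3.3.9]{De}.
\end{proof}

\subsection{The Tate twists $0$ and $d$}

\begin{defn}[{\cite[Sections 4.3 and 4.4]{GM}}]\label{def}
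With $a\ll0$, one sets
\begin{align*}
R\Gamma_{ar}(\X_K,\Z)&=\Cofib(T\to A),\\
R\Gamma_{ar}(\X_K,\Z(d))&=\Cofib\bigl(P\to(\tau^{>a}C)\cpl\bigr).
\end{align*}
\end{defn}

\begin{rem}
The first formula is phrased differently in \cite{GM}, in two respects. First, $A$ is replaced by the fiber of its map to the completion of $\Cofib(R\Gamma_W(\X,\Z)\to A)$. That completion is zero, since the cofiber vanishes modulo every $m$ by proper base change. Second, if $d\leq2$ and $\X_s^{\red}$ does not have simple normal crossings, then $A$ is formed with the $eh$-topology. This gives the same complex. Indeed, both theories ignore nilpotents, both have a Mayer--Vietoris sequence for the normalization, by \eqref{curve} and \cite[Proposition 3.2]{G06}, and they agree on smooth schemes of dimension at most one \cite[Theorem 4.3]{G06}.
\end{rem}

\section{Duality with finite and rational coefficients}

We now introduce a pairing which is functorial in a sheaf on $\X$, and recognize it as the classical one on each smooth stratum.

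\subsection{The pairing}
For a complex of sheaves $F$ on $\X$, put
$$L(F)=R\Gamma_W(\X_s,Ri^!F),\qquad V(F)=R\Hom_\X(F,\Z(d)),$$
where $R\Hom_\X$ is taken in $W$-equivariant sheaves. The Yoneda product $L(F)\otimes^{\mathbb L}V(F)\to L(\Z(d))=P$, followed by $\tr$, defines a natural transformation of exact functors
$$\theta_F:L(F)\longrightarrow V(F)^*[-2d-1].$$
Evaluating it on $\Z\to i_*\Z$, whose kernel is $j_!\Z$, we obtain a commutative square
\begin{equation}\label{square}
\begin{CD}
T@>>>A\\
@V\theta_{\Z}VV @VV\theta_{i_*\Z}V\\
C^*[-2d-1]@>>>P^*[-2d-1]
\end{CD}
\end{equation}
in $\mathbf D(\mathrm{Ab})$. The map between the cofibers of its rows is $\theta_{j_!\Z}[1]$.

\subsection{Finite coefficients}
Let $S$ be a smooth connected variety over $k$ or $K$, and let $m$ be invertible on $S$. Over $k$ put $r=\dim S$ and $t=2r+1$. Over $K$ put $r=\dim S+1$ and $t=2r$. Then the cup product in \'etale cohomology
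\begin{equation}\label{classical}
H^n_c(S,\Z/m)\times H^{t-n}(S,\mu_m^{\otimes r})\longrightarrow H^t_c(S,\mu_m^{\otimes r})\simeq\Z/m
\end{equation}
is a perfect pairing of finite groups for all $n$. This is Poincar\'e duality \cite[XVIII, 3.2]{SGA4} combined with duality for the Galois cohomology of $k$ or $K$ \cite[I, 1.10 and 2.3]{Mi}.

\begin{prop}\label{modm}
Let $e:S\to\X$ be the inclusion of $\X_K$ or of a smooth connected locally closed subscheme of $\X_s$. Then $\theta_{e_!\Z}/m$ is an equivalence for every $m$ invertible on $S$.
\end{prop}

\begin{proof}
Put $\omega=Re^!\Z(d)$. By adjunction $V(e_!\Z)=R\Gamma_W(S,\omega)$, and $\theta_{e_!\Z}$ is given by the product
\begin{equation}\label{cup}
L(e_!\Z)\otimes^{\mathbb L}R\Gamma_W(S,\omega)\longrightarrow L(e_!\omega)
\end{equation}
followed by the composite $\tr_S:L(e_!\omega)\to P\to\Z[-2d-1]$.

By (Z1) and (Z3) we have $\omega/m\simeq\mu_m^{\otimes r}[2r-2d]$. Let $G$ be a torsion \'etale sheaf on $S$. If $S\subseteq\X_s$, then $L(e_!G)=R\Gamma_c(S,G)$. If $S=\X_K$, then $R\Gamma_W(\X,j_!G)\simeq0$ by proper base change, so the boundary map $R\Gamma_{et}(\X_K,G)[-1]\to L(j_!G)$ is an equivalence. These identifications are natural on the derived category, hence compatible with Yoneda products. Therefore \eqref{cup} reduces modulo $m$ to the cup product in \eqref{classical}, and $\tr_S$ reduces to a homomorphism $H^t_c(S,\mu_m^{\otimes r})\to\Z/m$. We have to show that this homomorphism is bijective. As its source has order $m$, it is enough to show that $\tr_S:H^{2d+1}(L(e_!\omega))\to\Z$ is surjective.

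The group $H^{2d+1}(L(e_!\omega))$ contains the $W$-coinvariants of $H^{2d}_{\bar\X_s}(\bar\X,e_!\omega)$, and on them $\tr_S$ is induced by the degree map. By (Z2) it suffices to find a closed point $y\in\bar\X_s$ whose class lies in the image of
\begin{equation}\label{lift}
H^{2d}_{\bar\X_s}(\bar\X,e_!\omega)\longrightarrow H^{2d}_{\bar\X_s}(\bar\X,\Z(d)).
\end{equation}
If $S\subseteq\X_s$, any closed point $y$ of $\bar S$ will do. Its class comes from cohomology with support in $y$, on which $e_!\omega\to\Z(d)$ induces an isomorphism.

If $S=\X_K$, choose a closed point of $\bar\X_K$, with residue field $K'$. By properness it extends to a finite map $\mathrm{Spec}(\OO_{K'})\to\bar\X$. Let $y$ be the image of the closed point. The cycle $y$ is the push-forward of the divisor of a uniformizer, so its class vanishes in $H^{2d}_{et}(\bar\X,\Z(d))$. Its class with support in $\bar\X_s$ is therefore the boundary of an element of $H^{2d-1}_{et}(\bar\X_K,\Z(d))$. This boundary map factors through \eqref{lift}, because $j_!\omega\to\Z(d)$ is the identity over $\X_K$.
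\end{proof}

\subsection{Rational coefficients}

\begin{cor}\label{rational}
If $d\leq2$ or if Hypothesis \ref{hyp} holds, then $\theta_{i_*\Z}\otimes\Q$ is an equivalence.
\end{cor}

\begin{proof}
Choose one prime $\ell\neq p$. A stratification of $\X_s$ by smooth connected subschemes gives a finite filtration of $i_*\Z$ with quotients of the form $e_!\Z$. By Proposition \ref{modm}, the map $\theta_{i_*\Z}:A\to P^*[-2d-1]$ is an equivalence modulo $\ell$. So $\ell$ acts bijectively on the cohomology of $\Cofib(\theta_{i_*\Z})\otimes\Z_{(\ell)}$. This cohomology is finitely generated over $\Z_{(\ell)}$ by Lemma \ref{finite}, hence zero by Nakayama's lemma.
\end{proof}

\section{Duality theorems}

In this section we prove Theorem \ref{main}. We assume that $d\leq2$ or that Hypothesis \ref{hyp} holds, and we write $M=R\Gamma_{ar}(\X_K,\Z)$ and $N=R\Gamma_{ar}(\X_K,\Z(d))$.

\subsection{Duality with $\Z$-coefficients}

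\begin{thm}\label{integral}
The complexes $M$ and $N$ belong to $\DF$, and there are mutually adjoint equivalences $M\simeq N^\vee[-2d]$ and $N\simeq M^\vee[-2d]$. Modulo any $m$, the first one is given by the cup product \eqref{classical} on $\X_K$.
\end{thm}

\begin{proof}
Since $P$ is perfect, the fiber sequence
$$P/\ell\to C/\ell\to R\Gamma_{et}(\X_K,\mu_\ell^{\otimes d})$$
shows that $C/\ell$ has finite cohomology, in a finite range of degrees independent of the prime $\ell$. So for $a\ll0$ the map $C\to\tau^{>a}C$ is an equivalence modulo every prime, and $((\tau^{>a}C)^*)_{\tor}\simeq(C^*)_{\tor}$ by \eqref{criterion}. Proposition \ref{top} now shows that $N$ and
$$N'=\Fib((C^*)_{\tor}\to P^*)$$
belong to $\DF$, and that $N'\simeq N^\vee$ and $N\simeq(N')^\vee$. It remains to identify $M$ with $N'[-2d]$.

We have $T_{\tor}\simeq T$ by Lemma \ref{finite}. Applying $(-)_{\tor}$ to the left column of \eqref{square} therefore gives a commutative square
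$$\begin{CD}
T@>>>A\\
@VVV @VV\theta_{i_*\Z}V\\
(C^*)_{\tor}[-2d-1]@>>>P^*[-2d-1].
\end{CD}$$
Let $\Phi:M\to N'[-2d]$ be the map between the cofibers of its rows. Modulo $m$ this square is the same as \eqref{square}. Hence $\Phi/m=\theta_{j_!\Z}[1]/m$, which is given by the cup product and is an equivalence, by Proposition \ref{modm} and its proof. Rationally the left column vanishes. Hence $\Phi\otimes\Q=\theta_{i_*\Z}\otimes\Q$, which is an equivalence by Corollary \ref{rational}. By \eqref{criterion}, $\Phi$ is an equivalence.
\end{proof}

\subsection{Pontryagin duality}

\begin{proof}[Proof of Theorem \ref{main}]
We take the Pontryagin duals of the equivalences in Theorem \ref{integral}. By \eqref{vee} we obtain
$$M\ten\R/\Z=(M^\vee)^D\stackrel{\sim}{\longrightarrow}N^D[-2d],\qquad
N\ten\R/\Z=(N^\vee)^D\stackrel{\sim}{\longrightarrow}M^D[-2d].$$
These are the cases $n=0$ and $n=d$. The trace map is obtained by applying $H^{2d}(-\ten\R/\Z)$ to the composite
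$$N\longrightarrow P[1]\stackrel{\tr}{\longrightarrow}\Z[-2d].$$
Since $\theta_{i_*\Z}$ sends $1\in H^0(A)$ to $\tr$, the trace map agrees, up to sign, with the equivalence for $n=d$ followed by evaluation at $1\in H^0(M)$.
\end{proof}

\end{document}
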